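# Sharp spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the graph Laplacian of $n$ random points on an $m$-dimensional manifold. Calder and García Trillos proved that its eigenvalues and eigenvectors converge at rate $n^{-1/(m+4)}$, up to logarithms. For $\varepsilon$-graphs this was later improved to $n^{-2/(m+4)}$. We prove that the error is $O(\varepsilon^2+1/(n\varepsilon^m))$ down to the connectivity scale, which gives the rate $n^{-2/(m+2)}$. There is no logarithmic loss, except for eigenvectors when $m=2$. For $m\ge3$ we prove a matching lower bound, for every manifold and density. For symmetric and mutual $k$-NN graphs we obtain the sharp rate $n^{-1/(m+2)}$. Averaging the directed $k$-NN adjacency matrix with its transpose restores the rate $n^{-2/(m+2)}$.

## 1. Introduction

### 1.1 Setting

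We work in the setting of [CGT]. Let $M\subset\mathbb R^d$ be a smooth, compact, connected manifold without boundary, of dimension $m\ge2$. Let $\mu=\rho\,dx$ be a probability measure on $M$ with $0<\rho\in C^{2,\alpha}(M)$. Let $x_1,\dots,x_n$ be i.i.d. with law $\mu$ and empirical measure $\mu_n$. We write $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for $L^2(\mu)$ and $\langle\cdot,\cdot\rangle_n$, $\|\cdot\|_n$ for $L^2(\mu_n)$. The graph Laplacian is
$$L_nu(x_i)=\frac1{n\varepsilon^{m+2}}\sum_{j}W_{ij}\,\big(u(x_i)-u(x_j)\big),$$
where $W_{ii}=0$ and the other weights are as follows.

**The $\varepsilon$-graph (E).** Here $W_{ij}=\eta(|x_i-x_j|/\varepsilon)$, where $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, vanishes on $(1,\infty)$, and has $\eta(1/2)>0$. Put $h\equiv1$.

**The $k$-NN graphs.** Define $\varepsilon$ by $\alpha_m\varepsilon^m=k/n$, where $\alpha_m$ is the volume of the unit ball of $\mathbb R^m$. Put $\eta=\mathbf 1_{[0,1]}$ and $h=\rho^{-1/m}$. Let $K_{ij}=1$ if $x_j$ is one of the $k$ nearest neighbours of $x_i$ (ties are broken by index), and $K_{ij}=0$ otherwise. The three models are
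$$(\mathrm K_{\max})\ \ W_{ij}=\max(K_{ij},K_{ji}),\qquad(\mathrm K_{\min})\ \ W_{ij}=\min(K_{ij},K_{ji}),\qquad(\mathrm K_{\rm av})\ \ W_{ij}=\tfrac12(K_{ij}+K_{ji}).$$
The first two are the symmetric and mutual $k$-NN graphs of [CGT].

With $\sigma=\int_{\mathbb R^m}\eta(|y|)y_1^2\,dy$, the limit operator is
$$\mathcal Lf=-\frac{\sigma}{2\rho}\operatorname{div}\big(\rho^2h^{m+2}\nabla f\big).$$
This is $\sigma_\eta\Delta_\rho$ or $\sigma_\eta\Delta_\rho^{NN}$ in the notation of [CGT]. Its eigenfunctions are $C^3$ by Schauder theory.

Let $0=\lambda_1<\lambda_2\le\cdots$ and $\hat\lambda_1\le\hat\lambda_2\le\cdots$ be the eigenvalues of $\mathcal L$ and $L_n$, with orthonormal eigenbases $(f_j)$ and $(u_j)$. Put
$$N=n\varepsilon^m,\qquad d_l=\sup_u\inf_f\|u-f\|_n .$$
Here $u$ ranges over unit eigenvectors for $\hat\lambda_l$, and $f$ over unit eigenfunctions for $\lambda_l$. The number $N$ is the order of the vertex degree. For $k$-NN graphs, $N=k/\alpha_m$.

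### 1.2 Previous results

Rates in this subsection are stated up to logarithms.

- Calder and García Trillos [CGT] proved $|\hat\lambda_l-\lambda_l|+d_l\lesssim\varepsilon$ when $n\varepsilon^{m+4}\gtrsim\log n$, for $\varepsilon$-graphs and $k$-NN graphs. This gives $n^{-1/(m+4)}$. They suggested that the bound $O(\varepsilon)$ might hold down to the connectivity scale, and asked for lower bounds.
- For Gaussian kernels, Cheng and Wu [CW] obtained $n^{-2/(m+4)}$ for eigenvalues and $n^{-2/(m+6)}$ for eigenvectors.
- García Trillos, Li and Venkatraman [GLV] obtained $n^{-2/(m+4)}$ for both on $\varepsilon$-graphs. They showed that this rate is minimax when eigenfunctions are compared in $H^1$.
- Divol [D] bounded the stochastic error by $CN^{-1/2}$, for a degree-normalized kernel on general metric measure spaces. On manifolds this again gives $n^{-2/(m+4)}$. He expects the correct $L^2$ order for eigenvectors to be $\varepsilon N^{-1/2}$, and leaves this open.
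- The fluctuation results of [LGLS] and [BP] require at least $n\varepsilon^{m+4}\to\infty$, and do not improve the rate.

To our knowledge, the best rates in our setting were therefore $n^{-2/(m+4)}$ for $\varepsilon$-graphs and $n^{-1/(m+4)}$ for $k$-NN graphs.

Three related works address different problems. Cheng, Tan and Wu [CTW] prove the pointwise rate $n^{-2/(m+6)}$ for smooth $k$-NN weights. Armstrong and Venkatraman [AV] treat Poisson clouds of fixed mean degree in Euclidean domains, and obtain the rate $n^{-1/m}$ towards a homogenized operator with a non-explicit coefficient. Chaubet and Divol [CD] find minimax rates using other estimators, on a known manifold.

### 1.3 New results

Unless stated otherwise, constants $c,C>0$ depend only on $M,\rho,\eta,l$.

**Theorem 1 (upper bounds).** Fix $l\ge1$. Suppose $\varepsilon\le c$, $N\ge C\log n$ and $1\le t\le cN$. The following hold with probability at least $1-Ce^{-t}$.

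(a) In models (E) and $(\mathrm K_{\rm av})$,
$$|\hat\lambda_l-\lambda_l|\le C\Big(\varepsilon^2+\frac tN\Big),\qquad d_l\le C\Big(\varepsilon^2+\frac tN\Big)+C\,\mathbf 1_{m=2}\sqrt{\frac{t\log(1/\varepsilon)}n}.$$

(b) In models $(\mathrm K_{\max})$ and $(\mathrm K_{\min})$,
$$|\hat\lambda_l-\lambda_l|+d_l\le C\Big((k/n)^{1/m}+\sqrt{t/k}\Big).$$

**Theorem 2 (lower bounds).** Fix $l\ge2$. Let $n\to\infty$ with $\varepsilon\to0$ and $N/\log n\to\infty$. The following hold with probability tending to one.

(a) In model (E) with $m\ge3$, there is $l_0=l_0(M,\rho,\eta)$ such that, if $l\ge l_0$,
$$\lambda_l-\hat\lambda_l\ge c\,(\varepsilon^2+1/N).$$

(b) In model (E), if $n\varepsilon^{m+2}\to0$ then $\lambda_l-\hat\lambda_l\ge c/N$. If $n\varepsilon^{m+4}\to0$ then $d_l\ge c\,\varepsilon/\sqrt N$.

(c) Let $\rho$ be nonconstant. In model $(\mathrm K_{\max})$,
$$\hat\lambda_l-\lambda_l\ge c\big((k/n)^{1/m}+k^{-1/2}\big).$$
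In model $(\mathrm K_{\min})$, the same lower bound holds for $\lambda_l-\hat\lambda_l$.

Taking $\varepsilon\asymp n^{-1/(m+2)}$, that is $k\asymp n^{2/(m+2)}$, gives the following rates in probability.

| Graph | [CGT] | Best previous | This paper |
|---|---|---|---|
| $\varepsilon$-graph | $n^{-1/(m+4)}$ | $n^{-2/(m+4)}$ | $n^{-2/(m+2)}$ |
| symmetric or mutual $k$-NN | $n^{-1/(m+4)}$ | $n^{-1/(m+4)}$ | $n^{-1/(m+2)}$ |
| averaged $k$-NN | not treated | none known to us | $n^{-2/(m+2)}$ |

When $m=2$, the first and third rows give the parametric rate $n^{-1/2}$, with an extra factor $\sqrt{\log n}$ for eigenvectors.

By Theorem 2, no choice of $\varepsilon$ or $k$ in the stated range improves the eigenvalue rate in the first row (for $m\ge3$) or in the second. The eigenvector rate in the first row is exact at this $\varepsilon$ when $m\ge3$. We claim no lower bound for the third row. There is no conflict with the minimax bound of [GLV], which concerns the $H^1$ norm.

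The theorems also settle the range of validity of the linear rate of [CGT] for $\varepsilon$-graphs. If $n\varepsilon^{m+1}\ge1$, take $t=n\varepsilon^{m+1}$ in Theorem 1: the error is $O(\varepsilon)$ with probability at least $1-Ce^{-n\varepsilon^{m+1}}$. If $n\varepsilon^{m+1}\to0$, Theorem 2(b) shows that it is not $O(\varepsilon)$. So the threshold is $\varepsilon\asymp n^{-1/(m+1)}$, strictly above the connectivity scale.

### 1.4 Method

Measuring the residual $(L_n-\lambda)f$ in a discrete $H^{-1}$ norm is an idea of [GLV], also used in [D]. The main new step is Proposition 7. It bounds the $H^{-1}$ consistency error by $\varepsilon+N^{-1/2}$ *simultaneously for all* mollified functions in the unit ball of $H^2$. This uniformity lets us test against functions that depend on the sample.

We can then square the error by two devices from finite element theory: the quadratic eigenvalue identity and Aubin–Nitsche duality (see [BO]). We also use a Clément-type interpolation, and the geodesic flow as in [BIK].

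## 2. Local structure of the graph

Throughout, $\varepsilon,N,t$ are as in Theorem 1. We write $B(x,r)$ for a closed Euclidean ball, and $Dv(x,y)=v(y)-v(x)$. The Dirichlet forms of $L_n$ and $\mathcal L$ are
$$\mathcal E_n(v,g)=\frac1{2n^2\varepsilon^{m+2}}\sum_{i,j}W_{ij}\,(Dv\,Dg)(x_i,x_j),\qquad\mathcal E(v,g)=\frac\sigma2\int_M\rho^2h^{m+2}\,\nabla v\cdot\nabla g\,dx .$$

We use the standard expansions, uniform in $x\in M$,
$$\begin{gathered}\exp_x\zeta=x+\zeta+O(|\zeta|^2),\qquad|\exp_x\zeta-x|=|\zeta|\big(1+O(|\zeta|^2)\big),\\ \operatorname{Jac}\exp_x(\zeta)=1+O(|\zeta|^2),\qquad\mu(B(x,r))=\alpha_m\rho(x)r^m\big(1+O(r^2)\big).\end{gathered}\tag{1}$$
Small spheres centred on $M$ are $\mu$-null. Changing $\eta$ at countably many points therefore almost surely does not change the graph. So we may assume that
$$\eta(r)=\int\mathbf 1_{r\le\tau}\,\nu(d\tau)\tag{2}$$
for a finite positive measure $\nu$ on $(0,1]$.

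**Cells.** Put $b=\frac1{16}\min h$ and $\Lambda=2\max h$. Let $\{z_a\}$ be a maximal $b\varepsilon$-separated set for the geodesic distance. Let $U_a\subset Q_a$ be the geodesic balls about $z_a$ of radii $2b\varepsilon$ and $3\Lambda\varepsilon$. There are $\asymp\varepsilon^{-m}$ indices $a$, and each $Q_a$ meets boundedly many others. Fix a smooth partition of unity $\chi_a\ge0$ supported in $U_a$, with $|\nabla\chi_a|\le C/\varepsilon$. For a function or tensor $\phi$, put
$$|\phi|_a=\sup_{Q_a}|\phi|,\qquad[\phi]_p=\Big(\varepsilon^m\sum_a|\phi|_a^p\Big)^{1/p}.$$

**Discrepancies.** Let $V_a$ be the span of the functions $\mathbf 1_{Q_a}\chi_{a'}\chi_{a''}\ell$, where $a',a''$ are arbitrary and $\ell$ is affine on $\mathbb R^d$. Then $\dim V_a\le C$. Since $\sum\chi_{a'}=1$, the space $V_a$ also contains $\mathbf 1_{Q_a}\chi_{a'}\ell$ and $\mathbf 1_{Q_a}\ell$. Define
$$\xi_a=\varepsilon^{-m}\sup\Big\{\Big|\int_Bg\,d(\mu_n-\mu)\Big|:\ g\in V_a,\ |g|\le1,\ B\text{ a closed Euclidean ball}\Big\},$$
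$$\theta_a=\xi_a+\varepsilon+\frac1N,\qquad\Theta=\Big(\varepsilon^m\sum_a\theta_a^{\,m+2}\Big)^{1/(m+2)},\qquad\mathcal G=\{\max_a\xi_a\le c_0\}.$$
The small constant $c_0$ is fixed in Lemma 4. Note that $\Theta\ge c\varepsilon$.

**Lemma 3.** We have $\mathbb P(\mathcal G^c)\le\min(e^{-t},n^{-4})$. With probability at least $1-e^{-t}$,
$$\Theta\le C\big(\varepsilon+\sqrt{t/N}\big).\tag{3}$$

*Proof.* Fix $g$ with $|g|\le\mathbf 1_{Q_a}$, and let $S=\sup_B|\int_Bg\,d(\mu_n-\mu)|$. Balls form a VC class, so the maximal inequality [VW, Theorems 2.6.7 and 2.14.1] gives $\mathbb ES\le C\sqrt{\mu(Q_a)/n}$. The Talagrand–Bousquet inequality [BLM, Theorem 12.5] gives
$$S\le2\,\mathbb ES+C\sqrt{s\mu(Q_a)/n}+Cs/n$$
with probability at least $1-e^{-s}$.

Apply this to an Auerbach basis of $V_a$. This is a basis of functions of supremum norm one in which every $g$ with $|g|\le1$ has coefficients in $[-1,1]$. We obtain
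$$\mathbb P\big(\xi_a>C(\sqrt{s/N}+s/N)\big)\le e^{-s}\qquad(s\ge1).$$
Taking $s=cN$ and a union bound proves the first claim.

The tail bound also gives $(\mathbb E\xi_a^s)^{1/s}\le C\sqrt{s/N}$ for $1\le s\le N$. By Jensen's inequality, $(\mathbb E\Theta^s)^{1/s}\le C(\varepsilon+\sqrt{s/N})$ for $m+2\le s\le N$. Markov's inequality with $s=\max(t,m+2)$ gives (3). ∎

Define the frozen kernel $w_a(x,y)=\eta\big(|x-y|/(\varepsilon h(z_a))\big)$.

**Lemma 4.** If $c_0$ is small enough, the following hold on $\mathcal G$ in all four models.

(i) Each $U_a$ and each $Q_a$ contains between $cN$ and $CN$ sample points.

(ii) For $i\ne j$, we have $c\,\mathbf 1_{|x_i-x_j|\le8b\varepsilon}\le W_{ij}\le C\,\mathbf 1_{|x_i-x_j|\le\Lambda\varepsilon}$. The same holds for $K_{ij}$.

(iii) If $x_i\in U_a$, then $\sum_j|W_{ij}-w_a(x_i,x_j)|\le CN\theta_a$.

*Proof.* Part (i) follows from (1) and the definition of $\xi_a$. In model (E), parts (ii) and (iii) are immediate.

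In the $k$-NN models, let $R_j$ be the distance from $x_j$ to its $k$-th neighbour. If $x_j$ is within distance $\Lambda\varepsilon$ of $U_a$ and $r\le\Lambda$, then $M\cap B(x_j,r\varepsilon)\subset Q_a$. Hence
$$\mu_n(B(x_j,r\varepsilon))=\frac kn\Big(\big(r/h(z_a)\big)^m+O(\xi_a+\varepsilon)\Big).\tag{4}$$
Since $R_j$ is the least radius at which this mass reaches $(k+1)/n$, we get $R_j=\varepsilon h(z_a)(1+O(\theta_a))$. This proves (ii).

It also shows that, for $x_i\in U_a$ and $j\ne i$, we have $K_{ij}=K_{ji}=w_a(x_i,x_j)$ unless $\big||x_i-x_j|-\varepsilon h(z_a)\big|\le C\varepsilon\theta_a$. By (4), at most $CN\theta_a$ points lie in this annulus. This proves (iii). ∎

From now on we set $K_{ij}=0$ whenever $|x_i-x_j|>\Lambda\varepsilon$. This changes nothing on $\mathcal G$, so it suffices to prove the theorems for the modified weights.

**Interpolation.** For $\psi\in L^2(\mu_n)$, let $\psi_a$ be its average over the sample points in $U_a$. Put
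$$\bar\psi=\sum_a\psi_a\chi_a\in C^\infty(M),\qquad\|\psi\|_{1,n}^2=\mathcal E_n(\psi,\psi)+\|\psi\|_n^2 .$$

**Lemma 5.** On $\mathcal G$, every $\psi$ satisfies
$$[\bar\psi]_2+[\nabla\bar\psi]_2\le C\|\psi\|_{1,n},\qquad\|\psi-\bar\psi\|_n\le C\varepsilon\|\psi\|_{1,n},\qquad\|\psi\|_n\le C\|\bar\psi\|+C\varepsilon\|\psi\|_{1,n}.$$

*Proof.* Let $E_a=N^{-2}\sum_{x_i,x_j\in Q_a}W_{ij}\,D\psi(x_i,x_j)^2$. By bounded overlap, $\varepsilon^m\sum_aE_a\le C\varepsilon^2\mathcal E_n(\psi,\psi)$.

If $U_a$ meets $U_{a'}$, any two sample points of $U_a\cup U_{a'}$ are joined by a weight at least $c$. Jensen's inequality therefore gives
$$(\psi_a-\psi_{a'})^2\le CE_a,\qquad\frac1N\sum_{x_i\in U_a}(\psi(x_i)-\psi_a)^2\le CE_a.$$
Since $\bar\psi-\psi_a=\sum_{a'}(\psi_{a'}-\psi_a)\chi_{a'}$, we get $|\bar\psi-\psi_a|^2+\varepsilon^2|\nabla\bar\psi|^2\le CE_a$ on $U_a$. Also $\varepsilon^m\sum_a\psi_a^2\le C\|\psi\|_n^2$. Summing over $a$ proves the first two bounds.

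The third follows from these and $\|\bar\psi\|_n\le C[\bar\psi]_2\le C\|\bar\psi\|+C\varepsilon[\nabla\bar\psi]_2$. ∎

## 3. The deterministic bias

Let $R$ be a measurable function on $M$ with $R(x)=\varepsilon h(x)+O(\varepsilon^3)$. Unless stated otherwise, $R=\varepsilon h$. Put
$$w(x,y)=\eta\Big(\frac{|x-y|}{R(x)}\Big),\qquad\mathcal E_\varepsilon(v,g)=\frac1{2\varepsilon^{m+2}}\iint w\,Dv\,Dg\;d\mu\,d\mu .$$

**Lemma 6.** Let $g\in C^1(M)$. The following hold for all sufficiently small $\varepsilon>0$.

(a) If $v\in C^2$, then $|\mathcal E_\varepsilon(v,g)-\mathcal E(v,g)|\le C\varepsilon\big([\nabla v]_2+[\nabla^2v]_2\big)\|\nabla g\|$.

(b) If $v\in C^3$, then $|\mathcal E_\varepsilon(v,g)-\mathcal E(v,g)|\le C\varepsilon^2\|v\|_{C^3}\|\nabla g\|$.

(c) $\varepsilon^{-m-2}\iint_{|x-y|\le\Lambda\varepsilon}(Dg)^2\,d\mu\,d\mu\le C\|\nabla g\|^2$.

(d) In model (E) there is $\lambda_*=\lambda_*(M,\rho,\eta)$ with the following property. If $f$ is a unit eigenfunction with eigenvalue $\lambda\ge\lambda_*$ and $\varepsilon\le c(\lambda)$, then $\mathcal E_\varepsilon(f,f)\le\lambda-\varepsilon^2$.

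*Proof.* Write $y=\exp_x(\varepsilon\zeta)$, and express $Dg$ as the integral of the derivative of $g$ along the geodesic from $x$ to $y$. The geodesic flow preserves the measure $dx\,d\zeta$ on $TM$ (Liouville's theorem). Moving the base point to the point $z$ at time $s$ on the geodesic gives
$$\mathcal E_\varepsilon(v,g)=\frac12\int_0^1\!\int_M\int_{T_zM}(\nabla g(z)\cdot\zeta)\,\frac{v(y)-v(x)}\varepsilon\,G\;d\zeta\,dz\,ds.\tag{5}$$
Here $x=\exp_z(-s\varepsilon\zeta)$ and $y=\exp_z((1-s)\varepsilon\zeta)$. The weight $G$ is $w(x,y)\rho(x)\rho(y)$ times a Jacobian, so
$$G=w(x,y)\Big(\rho(z)^2+\varepsilon(1-2s)\rho(z)\nabla\rho(z)\cdot\zeta+O(\varepsilon^2)\Big).$$
It is bounded and supported in $|\zeta|\le\Lambda$. The same change of variables, with Cauchy–Schwarz in $s$, proves (c).

Let $A$ be a homogeneous polynomial in $\zeta$ with bounded coefficients. We claim that
$$\int AG\,d\zeta=\begin{cases}\rho(z)^2\displaystyle\int A(\zeta)\,\eta\big(|\zeta|/h(z)\big)\,d\zeta+O(\varepsilon^2)&\text{if }\deg A=2,\\[2mm] O(\varepsilon)&\text{if }\deg A=3.\end{cases}\tag{6}$$
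By (2) it suffices to treat $\eta=\mathbf 1_{[0,\tau]}$, uniformly in $\tau\le1$. Consider the ray $\zeta=r\omega$ with $|\omega|=1$. By (1) and Taylor expansion of $h$, we have $w(x,y)=1$ for $r<r_*-C\varepsilon^2$ and $w(x,y)=0$ for $r>r_*+C\varepsilon^2$, where
$$r_*=\tau h(z)-s\varepsilon\tau^2h(z)\nabla h(z)\cdot\omega .$$
Integrating in $r$ gives $A(\omega)\big(a_0+\varepsilon\,a_1\cdot\omega\big)+O(\varepsilon^2)$, where $a_0$ and the vector $a_1$ are bounded and independent of $\omega$. Terms odd in $\omega$ integrate to zero. This proves (6).

For (a), let $z\in U_a$ and insert $(v(y)-v(x))/\varepsilon=\nabla v(z)\cdot\zeta+O(\varepsilon|\nabla^2v|_a)$ into (5). For (b), insert
$$\frac{v(y)-v(x)}\varepsilon=\nabla v(z)\cdot\zeta+\frac\varepsilon2(1-2s)\nabla^2v(z)(\zeta,\zeta)+O(\varepsilon^2\|v\|_{C^3}).$$
In both cases (6) identifies the main term as $\mathcal E(v,g)$, and Cauchy–Schwarz bounds the rest.

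For (d), put $\phi(s)=f(\exp_x(s\varepsilon\zeta))$. Then
$$(Df)^2=\int_0^1\phi'^2\,ds-\int_0^1(\phi'-Df)^2\,ds=\int_0^1\phi'^2\,ds-\frac{\varepsilon^4}{12}\big(\nabla^2f(x)(\zeta,\zeta)\big)^2+O_\lambda(\varepsilon^5).$$
Treat the first term by Liouville's theorem and (6). With constants $c_1,C_1$ independent of $\lambda$, we get
$$\mathcal E_\varepsilon(f,f)\le(1+C_1\varepsilon^2)\lambda-c_1\varepsilon^2\|\nabla^2f\|^2+O_\lambda(\varepsilon^3).$$
Moreover $\lambda=\|\mathcal Lf\|\le C_1(\|\nabla^2f\|+\sqrt\lambda)$. So $\|\nabla^2f\|\ge\lambda/(2C_1)$ for large $\lambda$, and (d) follows. ∎

## 4. A consistency estimate uniform in the test function

Put $p=2(m+2)/m$, so that $\frac1p+\frac1{m+2}=\frac12$ and $H^1(M)\subset L^p(M)$. Define
$$\|v\|_\star=[v]_p+[\nabla v]_p+[\nabla^2v]_2 .$$

**Proposition 7.** On $\mathcal G$, in all four models, every $v\in C^2(M)$ and every $\psi\in L^2(\mu_n)$ satisfy
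$$|\mathcal E_n(v,\psi)-\mathcal E(v,\bar\psi)|+|\langle v,\psi\rangle_n-\langle v,\bar\psi\rangle|\le C\,\Theta\,\|v\|_\star\|\psi\|_{1,n}.$$

*Proof.* Put $\beta_a=\theta_a|\nabla v|_a+\varepsilon|\nabla^2v|_a$. By Hölder's inequality,
$$\Big(\varepsilon^m\sum_a\beta_a^2\Big)^{1/2}\le C\Theta\|v\|_\star.\tag{7}$$
Regard $\nabla v(z_a)$ as a vector of $\mathbb R^d$, and let $\ell_a(x)=\nabla v(z_a)\cdot(x-z_a)$. The gradient of $v-\ell_a$ along $M$ vanishes at $z_a$, and its Hessian on $Q_a$ is $O(|\nabla v|_a+|\nabla^2v|_a)$. Hence, on $Q_a\times Q_a$,
$$|D\ell_a|\le C\varepsilon|\nabla v|_a,\qquad|Dv-D\ell_a|\le C\varepsilon\beta_a,\qquad|D\bar\psi|\le C\varepsilon|\nabla\bar\psi|_a.\tag{8}$$

*Step 1: the part $\psi-\bar\psi$.* For $x_i\in U_a$,
$$\varepsilon L_nv(x_i)=-\frac1{N\varepsilon}\sum_jW_{ij}\,Dv(x_i,x_j).$$
Make three replacements in turn:

1. Replace $Dv$ by $D\ell_a$, using (8).
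2. Replace $W_{ij}$ by $w_a(x_i,x_j)$, using Lemma 4(iii).
3. Replace $\mu_n$ by $\mu$, using (2) and the definition of $\xi_a$.

Each costs at most $C\beta_a$. What remains is
$$-\varepsilon^{-m-1}\,\nabla v(z_a)\cdot\int w_a(x_i,y)(y-x_i)\,d\mu(y).$$
This is $O(\varepsilon|\nabla v|_a)$ by (1), because the leading term is odd in normal coordinates. Thus $\varepsilon|L_nv(x_i)|\le C\beta_a$. By (7) and Lemma 5,
$$|\mathcal E_n(v,\psi-\bar\psi)|\le\|L_nv\|_n\|\psi-\bar\psi\|_n\le C\Theta\|v\|_\star\|\psi\|_{1,n}.$$

*Step 2: the part $\bar\psi$.* Insert $1=\sum_a\chi_a(x_i)$ into the sum defining $\mathcal E_n(v,\bar\psi)$. Replacements 1 and 2 turn the $a$-th term into
$$\frac1{2\varepsilon^{m+2}}\iint w_a\,\Phi_a\,d\mu_n\,d\mu_n,\qquad\Phi_a(x,y)=\chi_a(x)\mathbf 1_{Q_a}(y)\,(D\ell_a\,D\bar\psi)(x,y),$$
with error at most $C\varepsilon^m\beta_a|\nabla\bar\psi|_a$.

The function $\Phi_a$ is supported in $Q_a\times Q_a$ and bounded by $C\varepsilon^2|\nabla v|_a|\nabla\bar\psi|_a$. With either variable fixed, $\Phi_a$ belongs to $V_a$ and $w_a$ is a mixture of indicators of balls. We may therefore replace $\mu_n$ by $\mu$ in one variable and then in the other. Since $\mu_n(Q_a)+\mu(Q_a)\le C\varepsilon^m$, this costs at most $C\varepsilon^m\xi_a|\nabla v|_a|\nabla\bar\psi|_a$.

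For $x\in U_a$, (1) and (2) give $\int|w_a-w|(x,y)\,d\mu(y)\le C\varepsilon^{m+1}$. So replacing $w_a$ by $w$, and then $\ell_a$ by $v$, costs at most $C\varepsilon^m\beta_a|\nabla\bar\psi|_a$. Summing over $a$ gives
$$|\mathcal E_n(v,\bar\psi)-\mathcal E_\varepsilon(v,\bar\psi)|\le C\varepsilon^m\sum_a\beta_a|\nabla\bar\psi|_a\le C\Theta\|v\|_\star\|\psi\|_{1,n}.$$
Lemma 6(a) completes the estimate of the energies.

*Step 3: the inner products.* For $\phi\in C^1(M)$, freezing $\phi$ at $z_a$ gives
$$\Big|\int\chi_a\phi\,d(\mu_n-\mu)\Big|\le C\varepsilon^m\big(\xi_a|\phi|_a+\varepsilon|\nabla\phi|_a\big).\tag{9}$$
Take $\phi=v\bar\psi$, sum over $a$, and use Hölder's inequality and Lemma 5. This bounds $\langle v,\bar\psi\rangle_n-\langle v,\bar\psi\rangle$ as required. Finally, $|\langle v,\psi-\bar\psi\rangle_n|\le C\varepsilon[v]_2\|\psi\|_{1,n}$. ∎

## 5. First-order spectral estimates

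This section applies to all four models. We work on $\mathcal G$ and assume (3), so that $\Theta$ is smaller than any prescribed constant.

For a unit eigenfunction $f$ with eigenvalue $\lambda$, put $r_f=(L_n-\lambda)f$. Since $\mathcal E(f,\bar\psi)=\lambda\langle f,\bar\psi\rangle$, Proposition 7 gives
$$|\langle r_f,\psi\rangle_n|\le C_\lambda\Theta\|\psi\|_{1,n}\qquad\text{for all }\psi.\tag{10}$$

**Lemma 8.** For each $j$, if $\Theta\le c_j$ then $|\hat\lambda_j-\lambda_j|\le C_j\Theta$.

*Proof.* For $i,i'\le j$, (9) and (10) give $\langle f_i,f_{i'}\rangle_n=\delta_{ii'}+O(\Theta)$ and $\mathcal E_n(f_i,f_{i'})=\lambda_i\delta_{ii'}+O(\Theta)$. The min–max principle yields $\hat\lambda_j\le\lambda_j+C_j\Theta$.

Conversely, suppose $\tau=\lambda_j-\hat\lambda_j>0$. Choose a unit vector $\psi\in\operatorname{span}(u_1,\dots,u_j)$ with $\langle\psi,f_i\rangle_n=0$ for $i<j$. Then $\|\psi\|_{1,n}^2\le1+\lambda_j$. For $i'\le j\le i$, (10) gives
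$$\tau\,|\langle f_i,u_{i'}\rangle_n|\le(\lambda_i-\hat\lambda_{i'})|\langle f_i,u_{i'}\rangle_n|=|\langle r_{f_i},u_{i'}\rangle_n|\le C_i\Theta .$$
By Proposition 7 and $\tau\le\lambda_j$, it follows that $|\langle f_i,\bar\psi\rangle|\le C_{i,j}\Theta/\tau$ for every $i$.

Lemma 5 gives $\|\bar\psi\|^2\ge c$ and $\mathcal E(\bar\psi,\bar\psi)\le C_j$. Expanding $\bar\psi$ in the eigenbasis, we get for every $I$
$$c\le\|\bar\psi\|^2\le C_{I,j}\,\Theta^2/\tau^2+C_j/\lambda_{I+1}.$$
Fix $I$ so that the last term is at most $c/2$. Then $\tau\le C_j\Theta$. ∎

Now fix $\lambda=\lambda_l$ and let $F$ be its eigenspace. Let $P$ be the orthogonal projection of $L^2(\mu_n)$ onto $\hat F=\operatorname{span}\{u_j:\lambda_j=\lambda\}$. Apply Lemma 8 to all indices up to the first one with $\lambda_j>\lambda$. This shows that
$$|\hat\lambda_j-\lambda|\ge c(1+\hat\lambda_j)\qquad\text{whenever }\lambda_j\ne\lambda.$$
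For a unit $f\in F$, put $e=f-Pf$ and test (10) with $\psi=\sum_j\operatorname{sgn}(\hat\lambda_j-\lambda)\langle e,u_j\rangle_nu_j$. This gives $c\|e\|_{1,n}^2\le C\Theta\|e\|_{1,n}$. Hence
$$\|f-Pf\|_{1,n}\le C\Theta\qquad\text{for every unit }f\in F.\tag{11}$$
In particular $\|Pf\|_n^2=1+O(\Theta)$, so $P:F\to\hat F$ is a bijection.

Let $u$ be any unit eigenvector for $\hat\lambda_l$. It lies in $\hat F$, so there is a unit $f\in F$ with
$$f=\gamma u+e,\qquad e=f-Pf,\qquad\gamma>0,\qquad\gamma^2=\|f\|_n^2-\|e\|_n^2=1+O(\Theta).$$
Since $e$ is orthogonal to $u$, we obtain
$$\|u-f\|_n\le\big|\|f\|_n^2-1\big|+2\|e\|_n,\tag{12}$$
$$r_f=\gamma(\hat\lambda_l-\lambda)u+(L_n-\lambda)e,\tag{13}$$
$$\gamma^2(\hat\lambda_l-\lambda)=\langle r_f,f\rangle_n-\mathcal E_n(e,e)+\lambda\|e\|_n^2 .\tag{14}$$

Lemma 8, (11) and (12) give $|\hat\lambda_l-\lambda_l|+d_l\le C\Theta$. With Lemma 3, **this proves Theorem 1(b).**

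## 6. Second-order estimates

### 6.1 A mollifier

Split $v\in H^2(M)$ by a fixed smooth partition of unity subordinate to a finite atlas. In each chart, convolve with a standard mollifier $\varphi_\varepsilon=\varepsilon^{-m}\varphi(\cdot/\varepsilon)$. Let $Jv$ be the sum of the results. Put $\kappa=\sqrt{\log(1/\varepsilon)}$ if $m=2$, and $\kappa=\varepsilon^{1-m/2}$ if $m\ge3$. Then
$$\|Jv-v\|_{H^1}\le C\varepsilon\|v\|_{H^2},\qquad\|Jv\|_\star\le C\|v\|_{H^2},\qquad\|Jv\|_{C^1}\le C\kappa\|v\|_{H^2}.\tag{15}$$

The first bound is standard. For the second, let $j\le2$. Then $|\nabla^jJv|_a$ is at most $C$ times the average of $\sum_{i\le j}|\nabla^iv|$ over a ball of radius $C\varepsilon$ about $z_a$. Now use Jensen's inequality, bounded overlap, and $H^2\subset W^{1,p}$. The third bound follows from
$$\|\varphi_\varepsilon\|_{H^{-1}(\mathbb R^m)}^2=C\int\frac{|\hat\varphi(\varepsilon y)|^2}{1+|y|^2}\,dy\le C\kappa^2 .$$

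### 6.2 The residual against smooth functions

For $f\in F$ and $g\in C^1(M)$, define the bilinear forms
$$Z(f,g)=\langle r_f,g\rangle_n=\mathcal E_n(f,g)-\lambda\langle f,g\rangle_n,\qquad Z_0=\mathbb EZ .$$

**Lemma 9 (mean).** In models (E) and $(\mathrm K_{\rm av})$, every unit $f\in F$ and every $g\in C^1(M)$ satisfy
$$|Z_0(f,g)|\le C(\varepsilon^2+1/N)\|\nabla g\|.$$

*Proof.* We have $Z_0(f,g)=\mathbb E\mathcal E_n(f,g)-\mathcal E(f,g)$. In model (E), $\mathbb E\mathcal E_n=(1-\frac1n)\mathcal E_\varepsilon$, and Lemma 6(b) applies.

In model $(\mathrm K_{\rm av})$, the symmetry of $Df\,Dg$ lets us replace $W_{ij}$ by $K_{ij}$ in $\mathcal E_n$. Let $S$ be $n/k$ times the $k$-th smallest of $n-2$ independent uniform variables on $[0,1]$. The moments of the beta distribution give $\mathbb ES=n/(n-1)$ and $\mathbb E(S-1)^2\le C/k$.

Condition on $x_1=x$ and $x_2=y$, with $|x-y|\le\Lambda\varepsilon$. Almost surely, $K_{12}=1$ exactly when fewer than $k$ other points lie in $B(x,|x-y|)$. Therefore
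$$\mathbb E[K_{12}\mid x_1=x,\ x_2=y]=\mathbb P\big(\mu(B(x,|x-y|))<Sk/n\big).$$
It follows that $\mathbb E\mathcal E_n(f,g)=(1-\frac1n)\mathbb E\,I(S)$, where
$$I(S)=\frac1{2\varepsilon^{m+2}}\iint_{|x-y|\le\Lambda\varepsilon}\mathbf 1\{\mu(B(x,|x-y|))<Sk/n\}\,Df\,Dg\;d\mu\,d\mu .$$

Suppose $S\le2$ and put $\delta=S^{1/m}\varepsilon$. By (1), the condition in the indicator reads $|x-y|<R(x)$, where $R(x)=\delta h(x)+O(\delta^3)<\Lambda\varepsilon$. Lemma 6(b) at scale $\delta$ gives
$$I(S)=S^{1+2/m}\,\mathcal E(f,g)+O(\varepsilon^2\|\nabla g\|).$$
If $S>2$, an event of probability at most $C/k$, Lemma 6(c) gives $|I(S)|\le C\|\nabla g\|$.

Finally, $S^{1+2/m}\mathbf 1_{S\le2}=1+(1+\frac2m)(S-1)+O((S-1)^2)$, so its expectation is $1+O(1/k)$. ∎

**Lemma 10 (fluctuations).** In all four models, the following holds with probability at least $1-Ce^{-t}$. For all unit $f\in F$ and all $v\in H^2(M)$,
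$$\big|\|f\|_n^2-1\big|+|(Z-Z_0)(f,f)|\le C\sqrt{t/n},\qquad|(Z-Z_0)(f,Jv)|\le C\kappa\sqrt{t/n}\,\|v\|_{H^2}.$$

*Proof.* The bound on $\|f\|_n^2$ follows from Hoeffding's inequality, applied to products of basis elements of $F$. For the other bounds, linearity lets us fix $f$ in an orthonormal basis of $F$.

Consider two samples in $\mathcal G$ that differ in $s$ coordinates, which we call moved. We claim that the corresponding values of $Z$ satisfy
$$|Z(f,g)-Z'(f,g)|\le C\,\frac sn\,\|g\|_{C^1}.\tag{16}$$
This is clear for the term $\langle f,g\rangle_n$. Each pair $(i,j)$ contributes at most $C\|g\|_{C^1}/(nN)$ to $\mathcal E_n(f,g)$. So it suffices to show that at most $CsN$ contributions change.

By Lemma 4, at most $CsN$ nonzero contributions involve a moved index. In model (E), no others change.

In the $k$-NN models, let $i$ be unmoved. Let $s_i$ and $s_i'$ count the moved points among its $k$ nearest neighbours in the two samples. Order the other unmoved points by distance from $x_i$, and then by index. The unmoved neighbours of $i$ form an initial segment of this list, of length $k-s_i$ in one sample and $k-s_i'$ in the other. So $K_{ij}$ changes for exactly $|s_i-s_i'|$ unmoved $j$. Lemma 4 gives $\sum_i(s_i+s_i')\le CsN$, and (16) follows.

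Now let $T$ be a bounded linear map from a separable Hilbert space $\mathcal H$ to $C^1(M)$. Put $Y=(Z-Z_0)(f,T\,\cdot)\in\mathcal H^*$. For every sample, $\|Y\|\le Cn\|T\|$. Let $Y^{(i)}$ be obtained by resampling $x_i$. The Efron–Stein inequality [BLM, Theorem 3.1], summed over an orthonormal basis, and (16) give
$$\mathbb E\|Y\|^2\le\frac12\sum_i\mathbb E\|Y-Y^{(i)}\|^2\le Cn\|T\|^2\big(n^{-2}+n^2\,\mathbb P(\mathcal G^c)\big)\le\frac{C\|T\|^2}n .$$
Thus $\mathcal A=\mathcal G\cap\{\|Y\|\le C\|T\|/\sqrt n\}$ has probability at least $1/2$ for a suitable $C$.

By concentration for product measures [BLM, Chapter 7], with probability at least $1-e^{-t}$ the sample differs from some element of $\mathcal A$ in at most $C\sqrt{nt}$ coordinates. If the sample also lies in $\mathcal G$, then (16) gives $\|Y\|\le C\|T\|\sqrt{t/n}$. Apply this to the inclusion $F\to C^1(M)$ and to $T=J$, using (15). ∎

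### 6.3 Proof of Theorem 1(a)

Work on the events of Lemmas 3 and 10, with $u,f,e$ as in (12)–(14). Put $\Delta=\varepsilon^2+t/N$. Then $\Theta^2\le C\Delta$, and $\sqrt{t/n}=\varepsilon^{m/2}\sqrt{t/N}\le\Delta$ because $m\ge2$.

*Eigenvalues.* By (14), (11) and Lemmas 9 and 10,
$$|\hat\lambda_l-\lambda|\le C|Z(f,f)|+C\Theta^2\le C\Delta .$$

*Eigenvectors.* Decompose $\bar e=g+g_0$ in $L^2(\mu)$, with $g_0\in F$ and $g\perp F$. For any unit $f'\in F$, Proposition 7 and (11) give
$$\langle f',\bar e\rangle=\langle f',e\rangle_n+O(\Theta^2)=\langle f'-Pf',e\rangle_n+O(\Theta^2)=O(\Theta^2).$$
Hence $\|g_0\|\le C\Theta^2$.

By the Fredholm alternative and elliptic regularity, there is $v$ with $(\mathcal L-\lambda)v=g$ and $\|v\|_{H^2}\le C\|g\|$. This $v$ depends on the sample, but Proposition 7 and Lemmas 9 and 10 hold for all test functions at once. Since $\|\bar e\|_{H^1}\le C\|e\|_{1,n}\le C\Theta$, we have
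$$\begin{aligned}\|g\|^2&=\mathcal E(v,\bar e)-\lambda\langle v,\bar e\rangle\\&=\mathcal E(Jv,\bar e)-\lambda\langle Jv,\bar e\rangle+O(\varepsilon\Theta\|g\|)&&\text{by (15)}\\&=\langle(L_n-\lambda)e,Jv\rangle_n+O(\Theta^2\|g\|)&&\text{by Proposition 7 and (15)}\\&=Z(f,Jv)+O(\Delta\|g\|)&&\text{by (13).}\end{aligned}$$
The last step uses the eigenvalue bound and $\|Jv\|_n\le C\|Jv\|_\star\le C\|g\|$.

Lemmas 9 and 10 now give $\|g\|\le C(\Delta+\kappa\sqrt{t/n})$. By Lemma 5,
$$\|e\|_n\le C\|\bar e\|+C\varepsilon\Theta\le C\big(\Delta+\kappa\sqrt{t/n}\big).\tag{17}$$
Insert this into (12). For $m\ge3$ we have $\kappa\sqrt{t/n}=\varepsilon\sqrt{t/N}\le\Delta$. For $m=2$, this term is the additional one in the statement. ∎

## 7. Proof of Theorem 2

We use the preceding estimates with $t=t_n\to\infty$ sufficiently slowly. They then hold with probability tending to one.

### 7.1 The ε-graph

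**Lemma 11.** In model (E), under the hypotheses of Theorem 2, with probability tending to one every unit $f\in F$ satisfies
$$\|r_f\|_n\ge\frac c{\varepsilon\sqrt N}-C\varepsilon .$$

*Proof.* Put
$$H(x,y)=-\frac{w(x,y)\,Df(x,y)}\varepsilon,\qquad H_0(x)=\int H(x,y)\,d\mu(y),\qquad T_i=\frac1{\sqrt N}\sum_{j\ne i}\big(H(x_i,x_j)-H_0(x_i)\big).$$
By (1) and (2), replacing $|x-y|$ by the geodesic distance changes $w(x,\cdot)$ by $O(\varepsilon^{m+2})$ in $L^1$. Taylor expansion in normal coordinates then gives
$$\varepsilon^{-m-1}H_0=-\sigma\big(\nabla\rho\cdot\nabla f+\tfrac12\rho\operatorname{div}\nabla f\big)+O(\varepsilon)=\lambda f+O(\varepsilon).$$
Hence $r_f(x_i)=T_i/(\varepsilon\sqrt N)+O(\varepsilon)$, uniformly in $i$ and in unit $f$.

Fix $f$ and condition on $x_1\ne x_2$. Up to an error $O(N^{-1/2})$, the pair $(T_1,T_2)$ is a sum of $n-2$ independent centred vectors of size $O(N^{-1/2})$. The functions $H(x_1,\cdot)$ and $H(x_2,\cdot)$ have disjoint supports for small $\varepsilon$. By Lindeberg's theorem, $(T_1,T_2)$ converges in law to a pair of independent centred Gaussians with variances $q(x_1)$ and $q(x_2)$, where
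$$q=\tilde\sigma\rho|\nabla f|^2,\qquad\tilde\sigma=\int_{\mathbb R^m}\eta(|y|)^2y_1^2\,dy .$$

Bernstein's inequality bounds each conditional moment of $T_1$ and $T_2$, uniformly in $n,x_1,x_2$. So $\mathbb ET_1^2\to\int q\,d\mu$ and $\mathbb ET_1^2T_2^2\to(\int q\,d\mu)^2$. By exchangeability and Chebyshev's inequality,
$$\frac1n\sum_iT_i^2\longrightarrow\int q\,d\mu=\frac{2\tilde\sigma\lambda}\sigma>0\qquad\text{in probability}.$$
The left side is a quadratic form in $f$ on the finite-dimensional space $F$. By polarization, the convergence is uniform on its unit sphere. ∎

On $\mathcal G$ we have $0\le L_n\le C\varepsilon^{-2}$, by Lemma 4. Since $t$ grows slowly, $\Theta\le C\varepsilon+o\big(1/(\varepsilon\sqrt N)\big)$.

*Eigenvectors.* For any unit $f'\in F$, Lemmas 8 and 11 give
$$C\varepsilon^{-2}\|f'-u\|_n\ge\|(L_n-\hat\lambda_l)f'\|_n\ge\|r_{f'}\|_n-C\Theta\ge\frac c{\varepsilon\sqrt N}-C\varepsilon .$$
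If $N\varepsilon^4\to0$, the last term is negligible. This proves the second assertion of (b).

*Eigenvalues.* We have $\|L_ne\|_n^2\le C\varepsilon^{-2}\mathcal E_n(e,e)$. By (13), (11) and Lemma 8, $\|L_ne\|_n\ge\|r_f\|_n-C\Theta$. Lemma 11 therefore yields
$$\mathcal E_n(e,e)\ge c/N-C\varepsilon^4 .$$
By (17) and $\kappa^2/n=\kappa^2\varepsilon^m/N=o(1/N)$, we have $\|e\|_n^2=o(\varepsilon^2+1/N)$. Also $Z_0(f,f)\le\mathcal E_\varepsilon(f,f)-\lambda$. So (14) and Lemma 10 give
$$\gamma^2(\hat\lambda_l-\lambda)\le\big(\mathcal E_\varepsilon(f,f)-\lambda\big)-\frac cN+C\sqrt{\frac tn}+o\Big(\varepsilon^2+\frac1N\Big).$$

Now $n^{-1/2}=\varepsilon^{m/2-1}\cdot\varepsilon/\sqrt N$. This is $o(\varepsilon^2+1/N)$ if $m\ge3$, and also if $N\varepsilon^2\to0$. In either case the term $C\sqrt{t/n}$ is negligible.

If $\lambda_l\ge\lambda_*$, Lemma 6(d) gives $\mathcal E_\varepsilon(f,f)-\lambda\le-\varepsilon^2$. This proves (a).

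If $N\varepsilon^2\to0$, Lemma 6(b) gives $\mathcal E_\varepsilon(f,f)-\lambda=O(\varepsilon^2)=o(1/N)$. This proves the first assertion of (b). ∎

### 7.2 Symmetric and mutual k-NN graphs

In these models $W_{ij}=\frac12(K_{ij}+K_{ji})\pm\frac12|K_{ij}-K_{ji}|$, with the plus sign for $(\mathrm K_{\max})$. Apply Lemma 9 to the averaged part. Together with (14), (11) and Lemma 10, this gives
$$\gamma^2(\hat\lambda_l-\lambda)=\pm\frac{n-1}{4n}\,\Gamma(f)+o(\varepsilon+k^{-1/2}),\qquad\Gamma(f)=\frac1{\varepsilon^{m+2}}\iint\pi\,(Df)^2\,d\mu\,d\mu,\tag{18}$$
where $\pi(x,y)=\mathbb P(K_{12}\ne K_{21}\mid x_1=x,\ x_2=y)$. It remains to bound $\Gamma(f)$ from below, uniformly over unit $f\in F$.

Let $|x-y|\le\Lambda\varepsilon$, and write $B_x=B(x,|x-y|)$ and $B_y=B(y,|x-y|)$. We claim that $\pi(x,y)\ge c$, for large $n$, whenever
$$\mu(B_x)\le(k+\sqrt k)/n\qquad\text{and}\qquad\mu(B_y)\ge k/n.\tag{19}$$

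Indeed, (19) forces $|x-y|\asymp\varepsilon$. So the disjoint sets $B_x\cap B_y$, $B_x\setminus B_y$ and $B_y\setminus B_x$ each have mass comparable to $k/n$. Let $Y_0,Y_1,Y_2$ be the centred counts of $x_3,\dots,x_n$ in these sets. Since $k\to\infty$ and $k/n\to0$, the standardized counts converge jointly to independent standard Gaussians, along any sequence of such pairs $(x,y)$. Hence, with probability bounded below uniformly in $(x,y)$,
$$|Y_0|\le\sqrt k,\qquad Y_1\le-3\sqrt k,\qquad Y_2\ge3\sqrt k .$$
On this event $B_x$ contains fewer than $k$ of the points $x_3,\dots,x_n$, and $B_y$ contains at least $k$. Thus $K_{12}=1$ and $K_{21}=0$, which proves the claim.

Write $y=\exp_x(\varepsilon r\omega)$, with $|\omega|=1$ and $\nabla h(x)\cdot\omega\le0$. By (1),
$$\mu(B_x)=\frac kn\Big(\frac r{h(x)}\Big)^m\big(1+O(\varepsilon^2)\big),\qquad\mu(B_y)=\frac kn\Big(\frac r{h(y)}\Big)^m\big(1+O(\varepsilon^2)\big).$$
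Also $h(y)=h(x)-\varepsilon r|\nabla h(x)\cdot\omega|+O(\varepsilon^2)$. So (19) holds whenever
$$h(x)-c\varepsilon|\nabla h(x)\cdot\omega|+C\varepsilon^2\le r\le h(x)+ck^{-1/2}-C\varepsilon^2 .$$
On this range, $(Df)^2=\varepsilon^2r^2(\nabla f(x)\cdot\omega)^2+O(\varepsilon^3)$. Integrating over $r$, over the half-sphere of directions $\omega$, and over $x$ gives
$$\Gamma(f)\ge c\int_M\big(k^{-1/2}+\varepsilon|\nabla h|\big)|\nabla f|^2\,dx-C\varepsilon(\varepsilon+k^{-1/2}).$$

Since $\rho$ is nonconstant, the open set $\{\nabla h\ne0\}$ is nonempty. If $\nabla f$ vanished on it, so would $f=\mathcal Lf/\lambda$. Aronszajn's theorem [A] excludes this: on a connected Riemannian manifold, a solution of $|\operatorname{div}\nabla f|\le C(|f|+|\nabla f|)$ that vanishes on a nonempty open set vanishes identically.

By compactness of the unit sphere of $F$, we conclude that $\int|\nabla h||\nabla f|^2\,dx\ge c$. Therefore $\Gamma(f)\ge c(\varepsilon+k^{-1/2})$, and (18) proves (c). ∎

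## References

[A] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957).

[AV] S. Armstrong, R. Venkatraman, *Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds*, arXiv:2312.08149.

[BIK] D. Burago, S. Ivanov, Y. Kurylev, *A graph discretization of the Laplace–Beltrami operator*, J. Spectr. Theory 4 (2014).

[BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[BO] I. Babuška, J. Osborn, *Eigenvalue problems*, Handbook of Numerical Analysis II, North-Holland, 1991.

[BP] E. Bae, W. Polonik, *First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds*, arXiv:2611.13623.

[CD] Y. Chaubet, V. Divol, *Minimax spectral estimation of weighted Laplace operators*, preprint, 2025.

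[CGT] J. Calder, N. García Trillos, *Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs*, Appl. Comput. Harmon. Anal. 60 (2022); arXiv:1910.13476.

[CTW] X. Cheng, Y. Tan, N. Wu, *Improved convergence rate of kNN graph Laplacians: differentiable self-tuned affinity*, arXiv:2410.23212.

[CW] X. Cheng, N. Wu, *Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation*, Appl. Comput. Harmon. Anal. 61 (2022).

[D] V. Divol, *Spectral stability of empirical metric-measure Laplacians*, arXiv:2608.23150.

[GLV] N. García Trillos, C. Li, R. Venkatraman, *Minimax rates for the estimation of eigenpairs of weighted Laplace–Beltrami operators on manifolds*, arXiv:2506.00171.

[LGLS] C. Li, N. García Trillos, H. Li, L. Suchan, *Central limit theorems for the eigenvalues of graph Laplacians on data clouds*, arXiv:2507.18803.

[VW] A. van der Vaart, J. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
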